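\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dv}{\operatorname{div}_{\gamma}}

\begin{document}

\title{The Gaussian Minkowski problem in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stability estimate for the Gaussian Minkowski problem is established in which neither the constant nor the exponent depends on the dimension. It applies to convex bodies and to $C$-pseudo-cones. The estimate is used to solve the Minkowski problem in Wiener space: every finite Borel measure on the unit sphere of $\ell^2$ is the normalized Gaussian surface area measure of exactly one convex set, up to null sets. Finiteness of the support function of the solution is characterized by the Fernique-Talagrand integral, and optimal mass bounds are obtained for the problem without normalization.
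\end{abstract}

\maketitle

\section{Introduction}

Minkowski's theorem identifies the convex bodies in $\R^n$, up to translation, with the finite measures on the unit sphere that are centered and not concentrated on a great subsphere. It is the model for the $L_p$, logarithmic and dual Minkowski problems, which are surveyed in \cite{HYZ}. In the Gaussian Minkowski problem of Huang-Xi-Zhao \cite{HXZ}, volume is replaced by the standard Gaussian measure $\gamma^n$, with density $\varphi_n$. One prescribes the \emph{Gaussian surface area measure}
\begin{equation}\label{Sn}
S_{\gamma^n}(K,\eta)=\int_{\nu_K^{-1}(\eta)}\varphi_n\,d\mathcal H^{n-1},\qquad \eta\subset S^{n-1},
\end{equation}
where $\nu_K$ is the outer unit normal. They proved uniqueness among bodies of Gaussian volume at least $1/2$. They also proved existence for even measures that have mass less than $1/\sqrt{2\pi}$ and are not concentrated on a great subsphere. Measures that are not even were treated by Feng-Liu-Xu \cite{FLX}.

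A parallel theory for unbounded sets was developed by Schneider \cite{Sch21,Sch24}. For a pointed $n$-dimensional closed convex cone $C$, a \emph{$C$-pseudo-cone} is a closed convex subset of $C\setminus\{o\}$ with recession cone $C$. Let $C^\circ$ be the dual cone and $\Omega=S^{n-1}\cap\operatorname{int}C^\circ$. Shan-Hu-Xu \cite{SHX} showed that every nonzero finite measure on $\Omega$ is proportional to the Gaussian surface area measure of a $C$-pseudo-cone. They also proved uniqueness, at a given Gaussian volume, in the class $\mathcal K(C,\omega)$ of pseudo-cones cut out of $C$ by halfspaces with normals in a compact set $\omega\subset\Omega$.

All these results concern a fixed dimension. Yet the Gaussian isoperimetric inequality and the Ehrhard inequality, on which the theory rests, do not involve the dimension, and Gaussian measure exists in infinite dimensions. Let $\gamma$ be the standard Gaussian product measure on $\R^\infty$, the coordinate model of Wiener space, and let $S^\infty$ be the unit sphere of $\ell^2$. A set $K\subset\R^\infty$ of finite Gaussian perimeter has a perimeter measure and a unit normal with values in $S^\infty$ \cite{FH,AMMP}. It therefore has a Gaussian surface area measure $S_\gamma(K,\cdot)$ on $S^\infty$; see Section \ref{s3}.

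We denote by $\mathcal K^\infty$ the class of convex Borel sets in $\R^\infty$ with positive measure and finite perimeter. Sets that differ by a null set are identified. For $K\in\mathcal K^\infty$ we put
$$\mu_K=\frac{S_\gamma(K,\cdot)}{\gamma(K)}.$$

\begin{problem}\label{prob}
Which finite Borel measures on $S^\infty$ are of the form $\mu_K$ with $K\in\mathcal K^\infty$? Does $\mu_K$ determine $K$?
\end{problem}

The usual variational and uniqueness arguments integrate the support function $h_K$ against the given measure. In $\R^n$, the support function of a body of Gaussian volume $1/2$ has Lipschitz constant at least of order $\sqrt n$. In $\R^\infty$ it can equal $+\infty$ at $\mu_K$-almost every point (Remark \ref{ex}), and then the usual functionals are not defined. Nevertheless, Problem \ref{prob} has a complete answer. We write $|\mu|$ for the total mass of $\mu$ and use the bounded Lipschitz distance
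$$d(\mu,\mu')=\sup\Big\{\int f\,d(\mu-\mu'):\ |f|\le1,\ \operatorname{Lip}f\le1\Big\},$$
which metrizes the weak convergence of finite measures on $S^\infty$.

\begin{theorem}\label{main}
For every finite Borel measure $\mu$ on $S^\infty$ there is exactly one $K\in\mathcal K^\infty$ with
$$\frac{S_\gamma(K,\cdot)}{\gamma(K)}=\mu.$$
Moreover, if $K,L\in\mathcal K^\infty$ and $m\ge\max\{1,|\mu_K|,|\mu_L|\}$, then
\begin{equation}\label{stabinf}
\gamma(K\triangle L)\le34\,m^{9/8}\,d(\mu_K,\mu_L)^{1/8}.
\end{equation}
\end{theorem}

To our knowledge, this is the first existence and uniqueness theorem for surface area measures in infinite dimensions. It rests on a new finite-dimensional inequality. For closed convex sets $K\subset C\subset\R^n$ with interior points, let
$$\mu_{K,C}(\eta)=\frac1{\gamma^n(K)}\int_{\nu_K^{-1}(\eta)\cap\operatorname{int}C}\varphi_n\,d\mathcal H^{n-1}.$$
For $C=\R^n$ this is the normalization of \eqref{Sn}. For a cone $C$ and $K\in\mathcal K(C,\omega)$ it is the normalization of the measure studied in \cite{SHX}.

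\begin{theorem}\label{stab}
Let $K,L,C\subset\R^n$ be closed convex sets with interior points and $K,L\subset C$. If $m\ge\max\{1,|\mu_{K,C}|,|\mu_{L,C}|\}$, then
$$\frac{\gamma^n(K\triangle L)}{\gamma^n(K\cup L)}\le34\,m^{9/8}\,d(\mu_{K,C},\mu_{L,C})^{1/8}.$$
\end{theorem}

Thus the uniqueness theorem \cite[Theorem 1.3]{SHX} holds in a quantitative form that is independent of $n$, $C$ and $\omega$. For the Euclidean Minkowski problem, stability estimates are due to Hug-Schneider \cite{HS}, Schneider \cite{Sch21} and B\"or\"oczky-Machado-Ramos \cite{BMR}, among others. Their constants depend on the dimension. We do not claim that the exponent $1/8$ is optimal.

Next we remove the normalization. The first part of the following theorem carries the existence and uniqueness results of \cite{HXZ} to infinite dimensions. The second part finds the best constant for even measures in each finite dimension.

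\begin{theorem}\label{mass}
\begin{enumerate}
\item Let $\mu$ be a Borel measure on $S^\infty$ with $|\mu|\le1/\sqrt{2\pi}$. Then there is exactly one $K\in\mathcal K^\infty$ with $\gamma(K)\ge1/2$ and $S_\gamma(K,\cdot)=\mu$.
\item Let $n\ge2$, and let $\mu$ be an even Borel measure on $S^{n-1}$ that is not concentrated on a great subsphere. If
$$|\mu|\le\kappa_n:=\frac{\sqrt2}{\Gamma(n/2)}\Big(\frac{n-1}{2e}\Big)^{(n-1)/2},$$
then $\mu=S_{\gamma^n}(K,\cdot)$ for an $o$-symmetric convex body $K$.
\end{enumerate}
Neither bound on $|\mu|$ can be increased.
\end{theorem}

By Stirling's formula, $\kappa_n\to1/\sqrt\pi$.

Our last result shows where the classical description by support functions remains available. For $u\in S^\infty$ the series $\langle x,u\rangle=\sum x_iu_i$ converges for $\gamma$-almost every $x$, and we let $h_K(u)$ be its essential supremum on $K$. For a nonzero finite measure $\mu$ on $S^\infty$, the \emph{Fernique-Talagrand integral} is
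$$J_\mu(u)=\int_0^2\sqrt{\log\frac{|\mu|}{\mu(B(u,r))}}\,dr,$$
where $B(u,r)$ is the closed ball in $\ell^2$.

\begin{theorem}\label{supp}
Let $K\in\mathcal K^\infty$ and $\mu=\mu_K\ne0$. For $\mu$-almost every $u$, we have $h_K(u)<\infty$ if and only if $J_\mu(u)<\infty$.
\end{theorem}

The proof of Theorem \ref{stab} replaces $\int h_K\,d\mu$ by an optimal transport cost. The resulting functional is a Gaussian version of the one used by Santambrogio \cite{San} for the moment measures of Cordero-Erausquin and Klartag \cite{CK}. Related equations on Wiener space were studied by Kolesnikov-Kosov \cite{KK}. The transport cost itself can diverge with the dimension, but its mixed differences do not (Lemma \ref{four}). We derive this from the convexity of entropy along the generalized geodesics of Ambrosio-Gigli-Savar\'e \cite{AGS}. The lemma was suggested by the matrix inequality of Araki-Yamagami \cite{AY}, and it is close in spirit to the stability theory of Brenier potentials \cite{DM}. Theorem \ref{mass}(2) uses the mean curvature flow; for sweepouts of Gaussian space, compare \cite{KZ}.

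\section{Preliminaries}

Let $B$ be the closed unit ball of $\R^n$. We write $\varphi=\varphi_1$, denote its distribution function by $\Phi$, and put $I=\varphi\circ\Phi^{-1}$. Let $\mathcal C^n$ be the class of closed convex sets in $\R^n$ with interior points. For $K\in\mathcal C^n$, we denote by $\gamma_K$ the measure $\gamma^n$ conditioned on $K$.

We have $\mathcal H^{n-1}(\partial K\cap rB)=O(r^{n-1})$ and $h_K(\nu_K(x))=\langle x,\nu_K(x)\rangle$. Hence $\mu_{K,C}$ is finite and $h_K$ is $\mu_{K,C}$-integrable. The following Minkowski type inequality is a form of those in \cite{HXZ,SHX}.

\begin{lemma}\label{mink}
Let $K,C\in\mathcal C^n$ with $K\subset C$. For every nonempty convex set $M\subset\R^n$,
$$\gamma^n(M\cap C)\le\gamma^n(K)\exp\int(h_M-h_K)\,d\mu_{K,C}.$$
\end{lemma}

\begin{proof}
We may assume that the left side is positive. Replacing $M$ by the closure of $M\cap C\cap rB$ and letting $r\to\infty$, we may also assume that $M\subset C$ is a convex body.

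Suppose that $K$ is bounded. The function $t\mapsto\log\gamma^n((1-t)K+tM)$ is concave. Its derivative at $0$ is given by the first variation formula for measures with continuous density \cite{HXZ,KL}, so
$$\log\frac{\gamma^n(M)}{\gamma^n(K)}\le\frac1{\gamma^n(K)}\int_{\partial K}\big(h_M(\nu_K)-\langle x,\nu_K\rangle\big)\varphi_n\,d\mathcal H^{n-1}.$$
For unbounded $K$, apply this to $K\cap rB$ and let $r\to\infty$. The spherical part of the boundary contributes $O(r^ne^{-r^2/2})$.

At almost every point of $\partial K\cap\partial C$, the vector $\nu_K$ is an outer normal of $C$. The integrand is nonpositive there, so this part of $\partial K$ can be discarded.
\end{proof}

For distinct unit vectors $u_1,\dots,u_N$ and $h\in\R^N$, let
$$[h]=\{x\in\R^n:\langle x,u_i\rangle\le h_i\text{ for all }i\}.$$
If $[h]$ has interior points, Fubini's theorem gives
\begin{equation}\label{partial}
\frac{\partial}{\partial h_i}\gamma^n([h])=S_{\gamma^n}([h],\{u_i\}).
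\end{equation}

\begin{lemma}\label{poly}
If $\mu=\sum_{i=1}^Nm_i\delta_{u_i}$ with all $m_i>0$, then there is $K=[h]\in\mathcal C^n$ with $S_{\gamma^n}(K,\cdot)=\gamma^n(K)\mu$.
\end{lemma}

\begin{proof}
With $t=\min_ih_i$, we have
$$\log\gamma^n([h])-\sum m_ih_i\le\log\Phi(t)-|\mu|t-\sum m_i(h_i-t).$$
The right side tends to $-\infty$ as $|h|\to\infty$. The left side is upper semicontinuous, so it attains a finite maximum. At a maximum point, \eqref{partial} gives the claim.
\end{proof}

We recall some facts from optimal transport \cite{Vil}. All probability measures on $\R^n$ considered below have finite second moments, and $W_p$ is the Wasserstein distance. The \emph{maximal correlation} of $\rho$ and $\alpha$ is
$$\T(\rho,\alpha)=\max\{\E\langle X,U\rangle:\ X\sim\rho,\ U\sim\alpha\}.$$
For fixed $\rho$ it is $W_2$-Lipschitz in $\alpha$. If $\alpha$ is absolutely continuous, the maximum is attained at $X=T(U)$, where $T$ is the Brenier map from $\alpha$ to $\rho$. By Kantorovich duality, there is always a convex function $\psi\in L^1(\rho)$ with Legendre transform $\psi^*\in L^1(\alpha)$ such that
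\begin{equation}\label{dual}
\T(\rho,\alpha)=\int\psi\,d\rho+\int\psi^*\,d\alpha.
\end{equation}
The relative entropy is $\Ent(\rho|\lambda)=\int\log(d\rho/d\lambda)\,d\rho\ge0$. Its convexity along generalized geodesics \cite[Propositions 9.3.2 and 9.3.9]{AGS} reads as follows.

\begin{lemma}\label{ags}
Let $\lambda=\gamma_C$ with $C\in\mathcal C^n$, and let $\rho_0,\rho_1$ have finite entropy relative to $\lambda$. Let $T_0,T_1$ be the Brenier maps from an absolutely continuous measure $\alpha$ to $\rho_0,\rho_1$. For $0<s<1$, the image $\rho_s$ of $\alpha$ under $(1-s)T_0+sT_1$ satisfies
$$\Ent(\rho_s|\lambda)\le(1-s)\Ent(\rho_0|\lambda)+s\Ent(\rho_1|\lambda)-\frac{s(1-s)}2\int|T_1-T_0|^2d\alpha.$$
\end{lemma}

Take $\rho_0=\lambda$, divide by $s$ and let $s\to0$. This gives
\begin{equation}\label{tal}
\int|T_1-T_0|^2d\alpha\le2\Ent(\rho_1|\lambda).
\end{equation}
For $\alpha=\lambda$ this is Talagrand's transport inequality. We will need it for arbitrary $\alpha$.

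\section{Gaussian surface area measure in Wiener space}\label{s3}

We identify a set $K\subset\R^n$ with the \emph{cylinder} $K\times\R\times\R\times\cdots$, and we regard $S^{n-1}$ as a subset of $S^\infty$. We write $K_j\to K$ if $\gamma(K_j\triangle K)\to0$.

A \emph{test field} is a bounded $C^1$ map $F:\R^n\to\R^n$ with bounded derivative, for some $n$, regarded as a map from $\R^\infty$ to $\ell^2$. Put $\dv F=\sum_i(\partial_iF_i-x_iF_i)$. The \emph{Gaussian perimeter} of a Borel set $K$ is
$$P(K)=\sup\Big\{\int_K\dv F\,d\gamma:\ F\text{ is a test field},\ |F|\le1\Big\}.$$
It is lower semicontinuous under the above convergence. If $P(K)<\infty$, then by \cite{FH,AMMP} there are a Borel measure $\sigma_K$ of mass $P(K)$ and a Borel map $\nu_K:\R^\infty\to S^\infty$, essentially unique, such that
\begin{equation}\label{gg}
\int_K\dv F\,d\gamma=\int\langle F,\nu_K\rangle\,d\sigma_K
\end{equation}
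for all test fields. We define
$$S_\gamma(K,\eta)=\sigma_K(\nu_K^{-1}(\eta))$$
for Borel sets $\eta\subset S^\infty$. For $K\in\mathcal C^n$ this agrees with \eqref{Sn}, by the divergence theorem.

The first lemma is a version of Reshetnyak's continuity theorem.

\begin{lemma}\label{resh}
If $K_j\to K$ and $P(K_j)\to P(K)<\infty$, then $S_\gamma(K_j,\cdot)\to S_\gamma(K,\cdot)$ weakly.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, choose a test field with $|F|\le1$ and
$$\int(1-\langle F,\nu_K\rangle)\,d\sigma_K<\epsilon.$$
By \eqref{gg}, the same inequality holds for $K_j$ when $j$ is large. Let $g:\ell^2\to[-1,1]$ be $1$-Lipschitz. For a unit vector $\nu$ we have
$$|g(\nu)-g(F)\langle F,\nu\rangle|\le2|\nu-F|,\qquad|\nu-F|^2\le2(1-\langle F,\nu\rangle).$$
Therefore
$$\Big|\int g\,dS_\gamma(K,\cdot)-\int\langle g(F)F,\nu_K\rangle\,d\sigma_K\Big|\le2\sqrt{2\epsilon P(K)},$$
and likewise for $K_j$. By mollification, $g(F)F$ is a uniform limit of test fields. So \eqref{gg} shows that the second integral for $K_j$ converges to the one for $K$. Now let $\epsilon\to0$.
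\end{proof}

\begin{lemma}\label{approx}
For every $K\in\mathcal K^\infty$ there are sets $L_n\in\mathcal C^n$ such that $L_n\to K$ and $S_\gamma(L_n,\cdot)\to S_\gamma(K,\cdot)$ weakly.
\end{lemma}

\begin{proof}
For $x\in\R^n$, let $f_n(x)=\gamma(\{y:(x,y)\in K\})$. Since $K$ is convex and $\gamma$ is log-concave \cite{Bor}, the function $f_n$ is log-concave. By martingale convergence, there are positive numbers $\epsilon_n\to0$ with
$$\int_0^1\gamma(K\triangle\{f_n>t\})\,dt=\|f_n-1_K\|_{L^1(\gamma)}\le\epsilon_n^2.$$
For test fields on $\R^n$ with $|F|\le1$, we have $\int f_n\dv F\,d\gamma^n\le P(K)$. The coarea formula then gives $\int_0^1P(\{f_n>t\})\,dt\le P(K)$. Hence, for some $t$, the closure $L_n$ of the convex set $\{f_n>t\}$ satisfies
$$P(L_n)+\epsilon_n^{-1}\gamma(K\triangle L_n)\le P(K)+\epsilon_n.$$
Thus $L_n\to K$, so $L_n\in\mathcal C^n$ for large $n$. Lower semicontinuity gives $P(L_n)\to P(K)$, and Lemma \ref{resh} applies.
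\end{proof}

Let $K\in\mathcal C^n$ and $\theta\in S^{n-1}$. For $y\in\theta^\perp$, put $K_y=\{t:y+t\theta\in\operatorname{int}K\}$. For a nonempty open interval $A=(a,b)$, let $p(A)=\varphi(a)+\varphi(b)$, and let $p(\emptyset)=0$. Then $0\le p\le1$, and the area formula gives
\begin{equation}\label{dir}
P_\theta(K):=\int|\langle u,\theta\rangle|\,dS_{\gamma^n}(K,u)=\int_{\theta^\perp}p(K_y)\,d\gamma^{n-1}(y)\le1.
\end{equation}
The next estimate will prevent a loss of perimeter in the passage to the limit.

\begin{lemma}\label{noloss}
Let $K,L\in\mathcal C^n$ have Gaussian volume at least $c>0$. Then
$$|P_\theta(K)-P_\theta(L)|\le c'\,\gamma^n(K\triangle L)^{1/2},$$
where $c'$ depends only on $c$.
\end{lemma}

\begin{proof}
Let $0<r\le c$. If two open intervals $A,A'$ meet, then
$$|p(A)-p(A')|\le\int_{A\triangle A'}|t|\varphi(t)\,dt.$$
If $A$ has length greater than $r$, then
$$p(A)\le2\inf_A\varphi+\int_A|\varphi'|\le\int_A\Big(\frac2r+|t|\Big)\varphi(t)\,dt.$$
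Consequently, unless $A$ or $A'$ has length in $(0,r]$,
\begin{equation}\label{intervals}
|p(A)-p(A')|\le\int_{A\triangle A'}\Big(\frac2r+|t|\Big)\varphi(t)\,dt.
\end{equation}

Let $G(s)$ be the $\gamma^{n-1}$-measure of the set of $y$ for which $K_y$ has length greater than $s$. This length is concave on the projection of $\operatorname{int}K$, so $G$ is log-concave on $[0,\infty)$. Also $c\le\gamma^n(K)\le G(c)+c/\sqrt{2\pi}$, so $G(c)\ge c/2$. It follows that $G(r)\ge G(0)(c/2)^{r/c}$, and hence
$$G(0)-G(r)\le\frac rc\log\frac2c.$$
The same holds for $L$. We integrate \eqref{intervals} over the remaining $y$ and use the Cauchy-Schwarz inequality to get
$$|P_\theta(K)-P_\theta(L)|\le\frac2r\gamma^n(K\triangle L)+\gamma^n(K\triangle L)^{1/2}+\frac{2r}c\log\frac2c.$$
If $K\ne L$, take $r=c\,\gamma^n(K\triangle L)^{1/2}$.
\end{proof}

\section{Stability and uniqueness of solutions}

We begin with the estimate for mixed differences of the maximal correlation.

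\begin{lemma}\label{four}
Let $\alpha_0,\alpha_1$ be probability measures on $\R^n$, and put
$$\Theta(M)=\T(\gamma_M,\alpha_0)-\T(\gamma_M,\alpha_1),\qquad M\in\mathcal C^n.$$
If $M,M'\in\mathcal C^n$ and $M\subset M'$, then
$$|\Theta(M)-\Theta(M')|\le\Big(2\log\frac{\gamma^n(M')}{\gamma^n(M)}\Big)^{1/2}W_2(\alpha_0,\alpha_1).$$
\end{lemma}

\begin{proof}
Let $(U_0,U_1)$ be a $W_2$-optimal coupling of $\alpha_0,\alpha_1$, and let $Z$ be an independent standard Gaussian vector. Fix $\epsilon>0$. The vector
$$V_t=(1-t)U_0+tU_1+\epsilon Z$$
has an absolutely continuous law $\beta_t$. Let $T_t$ and $\widetilde T_t$ be the Brenier maps from $\beta_t$ to $\gamma_M$ and $\gamma_{M'}$.

The function $f(s)=\T(\gamma_M,\beta_s)$ is Lipschitz. It satisfies $f(s)\ge\E\langle T_t(V_t),V_s\rangle$ for all $s$, with equality at $s=t$. Hence
$$f'(t)=\E\langle T_t(V_t),U_1-U_0\rangle$$
for almost every $t\in(0,1)$. The corresponding formula holds for $\widetilde f(s)=\T(\gamma_{M'},\beta_s)$. By \eqref{tal} with $\alpha=\beta_t$ and $\lambda=\gamma_{M'}$,
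$$|f'(t)-\widetilde f'(t)|\le\|T_t-\widetilde T_t\|_{L^2(\beta_t)}W_2(\alpha_0,\alpha_1)\le\sqrt{2\Ent(\gamma_M|\gamma_{M'})}\,W_2(\alpha_0,\alpha_1).$$
Here $\Ent(\gamma_M|\gamma_{M'})=\log(\gamma^n(M')/\gamma^n(M))$. Integrate over $t$ and let $\epsilon\to0$.
\end{proof}

In the next two lemmas, $K\subset C$ belong to $\mathcal C^n$. We write $\lambda=\gamma_C$ and $\mu=\mu_{K,C}$, and we assume $m\ge\max\{1,|\mu|\}$. Lemma \ref{mink} gives
\begin{equation}\label{par}
\lambda(K+tB)\le e^{mt}\lambda(K),\qquad t\ge0.
\end{equation}

\begin{lemma}\label{vol}
We have $\lambda(K)\ge e^{-9m^2}$.
\end{lemma}

\begin{proof}
Let $\Lambda=-\log\lambda(K)$, which we may assume to be positive. By \eqref{tal},
$$\int\operatorname{dist}(x,K)^2d\lambda\le W_2(\lambda,\gamma_K)^2\le2\Lambda.$$
So $\lambda(K+2\sqrt\Lambda\,B)\ge1/2$. Now \eqref{par} yields $\Lambda\le\log2+2m\sqrt\Lambda$, whence $\sqrt\Lambda\le3m$.
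\end{proof}

For $0<a\le1/(2m)$, define a probability measure $\alpha_K$ on $\R^n$ by
$$\int f\,d\alpha_K=(1-a|\mu|)f(o)+a\int f(u/a)\,d\mu(u).$$
We consider the functional
$$\F_K(\rho)=\Ent(\rho|\lambda)+\T(\rho,\alpha_K).$$
The measure $\gamma_K$ minimizes it up to an error that does not depend on $n$.

\begin{lemma}\label{almost}
For every $\rho$ we have $\F_K(\rho)\ge\F_K(\gamma_K)-2am$. Moreover, for every $L\in\mathcal C^n$ with $L\subset C$,
\begin{equation}\label{coercive}
\tfrac14W_2(\gamma_K,\gamma_L)^2\le\F_K(\gamma_L)-\F_K(\gamma_K)+4am.
\end{equation}
\end{lemma}

\begin{proof}
Put $V=-\log\lambda(K)+\int h_K\,d\mu$. Since $\langle x,z\rangle\le h_K(z)$ for $x\in K$, we have $\F_K(\gamma_K)\le V$.

Given $\rho$, choose $\psi$ as in \eqref{dual} with $\alpha=\alpha_K$. Since $\alpha_K$ has an atom at $o$, the number $\psi^*(o)=-\inf\psi$ is finite, and we normalize it to be $0$. For $s>0$, the convex set $M_s=\{\psi\le s\}$ is nonempty, and Young's inequality gives
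$$h_{M_s}(u)\le as+a\psi^*(u/a).$$
By Lemma \ref{mink},
$$\lambda(M_s)\le\exp\Big(ams+\int\psi^*d\alpha_K-V\Big).$$
Therefore
$$\int e^{-\psi}d\lambda=\int_0^\infty e^{-s}\lambda(M_s)\,ds\le\frac1{1-am}\exp\Big(\int\psi^*d\alpha_K-V\Big).$$
Jensen's inequality gives $\Ent(\rho|\lambda)+\int\psi\,d\rho\ge-\log\int e^{-\psi}d\lambda$. Hence
$$\F_K(\rho)\ge V+\log(1-am)\ge\F_K(\gamma_K)-2am.$$

Now let $(X_0,X_1)$ be a $W_2$-optimal coupling of $\gamma_K$ and $\gamma_L$, and let $\rho$ be the law of $(X_0+X_1)/2$. Choosing $U\sim\alpha_K$ optimally coupled with this midpoint, we see that
$$\T(\rho,\alpha_K)\le\tfrac12\T(\gamma_K,\alpha_K)+\tfrac12\T(\gamma_L,\alpha_K).$$
Together with Lemma \ref{ags} for $\alpha=\rho_0=\gamma_K$, this gives
$$\F_K(\gamma_K)-2am\le\F_K(\rho)\le\tfrac12\F_K(\gamma_K)+\tfrac12\F_K(\gamma_L)-\tfrac18W_2(\gamma_K,\gamma_L)^2,$$
which is \eqref{coercive}.
\end{proof}

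\begin{proof}[Proof of Theorem \ref{stab}]
We may assume that $K\ne L$ and $\gamma^n(K)\ge\gamma^n(L)$. Put
$$\delta=\gamma_K(K\setminus L)>0,\qquad W=W_2(\gamma_K,\gamma_L),\qquad\epsilon=d(\mu_{K,C},\mu_{L,C}).$$
Since $\gamma^n(K\triangle L)\le2\delta\gamma^n(K)$, it suffices to prove $\delta\le17m^{9/8}\epsilon^{1/8}$.

We first bound $W$ from below. For $t>0$, inequality \eqref{par} for $L$ and Chebyshev's inequality give
$$\delta=\gamma_K\big((L+tB)\setminus L\big)+\gamma_K\big(\operatorname{dist}(\cdot,L)>t\big)\le e^{mt}-1+\frac{W^2}{t^2}.$$
For $t=\delta/(4m)$ we have $e^{mt}-1\le\delta/2$. Hence
\begin{equation}\label{lowerW}
W^2\ge\frac{\delta^3}{32m^2}.
\end{equation}

Next, form $\alpha_K$ and $\alpha_L$ with the same parameter $a$. Let $\Theta$ be as in Lemma \ref{four}, with $\alpha_0=\alpha_K$ and $\alpha_1=\alpha_L$. Add \eqref{coercive} to the same inequality with $K$ and $L$ exchanged. The entropies cancel, and we obtain
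\begin{equation}\label{upperW}
\tfrac12W^2\le\Theta(L)-\Theta(K)+8am.
\end{equation}

If $f$ is $1$-Lipschitz and $f(o)=0$, then $u\mapsto af(u/a)$ is $1$-Lipschitz and bounded by $1$ on the sphere. So $W_1(\alpha_K,\alpha_L)\le\epsilon$. Both measures are supported in $a^{-1}B$, and therefore
$$W_2(\alpha_K,\alpha_L)^2\le2\epsilon/a.$$

If $\delta\le1/2$, we apply Lemma \ref{four} to the inclusions $K\cap L\subset K$ and $K\cap L\subset L$. Both logarithms are at most $-\log(1-\delta)\le2\delta$. If $\delta>1/2$, we apply it to $K\subset C$ and $L\subset C$. By Lemma \ref{vol}, both logarithms are then at most $9m^2\le18m^2\delta$. In either case,
$$|\Theta(L)-\Theta(K)|\le12m\sqrt\delta\,\sqrt{2\epsilon/a}.$$
Combining this with \eqref{lowerW} and \eqref{upperW}, we get
$$\frac{\delta^3}{64m^2}\le12m\sqrt{\frac{2\delta\epsilon}a}+8am.$$
The choice $a=\delta^3/(1024m^3)$ gives $\delta^8\le144\cdot2^{25}m^9\epsilon\le17^8m^9\epsilon$.
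\end{proof}

\section{Gaussian Minkowski problem in Wiener space}

\begin{proof}[Proof of Theorem \ref{main}]
Approximate $K$ and $L$ as in Lemma \ref{approx}, apply Theorem \ref{stab} with $C=\R^n$, and let $n\to\infty$. This proves \eqref{stabinf}, and hence uniqueness.

We turn to existence. For $\mu=0$ take $K=\R^\infty$. Otherwise choose finitely supported measures $\mu_j$ on finite-dimensional spheres with $\mu_j\to\mu$ weakly. Let $m\ge1$ bound their masses. Lemma \ref{poly} provides polyhedra $K_j$ with $\mu_{K_j}=\mu_j$, and Lemma \ref{vol} gives $\gamma(K_j)\ge e^{-9m^2}$.

By \eqref{stabinf}, we may pass to a subsequence with $\sum_j\gamma(K_j\triangle K_{j+1})<\infty$. The set
$$K=\bigcup_i\bigcap_{j\ge i}K_j$$
is an increasing union of closed convex sets, so it is convex and Borel. We have $K_j\to K$, hence $\gamma(K)>0$ and $P(K)\le m$. Thus $K\in\mathcal K^\infty$, and
\begin{equation}\label{limit}
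S_\gamma(K_j,\cdot)\to\gamma(K)\mu\quad\text{weakly}.
\end{equation}

Let $L_j\to K$ be given by Lemma \ref{approx}. Fix $n$ and $\theta\in S^{n-1}$. By Lemma \ref{noloss}, $P_\theta(K_j)-P_\theta(L_j)\to0$. Therefore
$$\gamma(K)\int|\langle u,\theta\rangle|\,d\mu(u)=\int|\langle u,\theta\rangle|\,dS_\gamma(K,u).$$
Averaging over $\theta\in S^{n-1}$ gives the same identity with the integrand $(u_1^2+\dots+u_n^2)^{1/2}$. Letting $n\to\infty$, we obtain
$$P(K)=\gamma(K)|\mu|=\lim_jP(K_j).$$
Lemma \ref{resh} and \eqref{limit} now yield $S_\gamma(K,\cdot)=\gamma(K)\mu$.
\end{proof}

If $\mu$ is concentrated on $S^{n-1}$, the measures $\mu_j$ can be chosen on $S^{n-1}$. The solution is then represented by a set in $\mathcal C^n$.

\begin{proof}[Proof of Theorem \ref{mass}]
We may assume $\mu\ne0$. For $b\ge0$, let $K_b$ be the solution of $\mu_K=b\mu$, so that
$$S_\gamma(K_b,\cdot)=b\gamma(K_b)\mu.$$
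By \eqref{stabinf}, $K_b$ depends continuously on $b$. Hence $\gamma(K_b)$ and $P(K_b)=b\gamma(K_b)|\mu|$ are continuous, with values $1$ and $0$ at $b=0$. We look for $b$ with $P(K_b)=|\mu|$.

(1) By Lemma \ref{approx}, the bound in \eqref{dir} and the Gaussian isoperimetric inequality $P(K)\ge I(\gamma(K))$ extend to $\mathcal K^\infty$. Choose a coordinate $i$ with $\int|u_i|\,d\mu>0$. Then $b\gamma(K_b)\int|u_i|\,d\mu\le1$, so $\gamma(K_b)\to0$ as $b\to\infty$. Let $b_0$ be the first value with $\gamma(K_{b_0})=1/2$. Since $P(K_{b_0})\ge1/\sqrt{2\pi}\ge|\mu|$, some $b\le b_0$ gives the required solution.

Suppose that there are two solutions, with volumes $1>v_1\ge v_2\ge1/2$. If $v_1=v_2$, they coincide by Theorem \ref{main}. Suppose that $v_1>v_2$. Take $\mu_j\to\mu$ as in the preceding proof. For $i=1,2$, let $[h^{ij}]$ be the polyhedron given by Lemma \ref{poly} for $\mu_j/v_i$. Its volume $v_{ij}$ tends to $v_i$.

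By Ehrhard's inequality \cite{Ehr}, the function $h\mapsto\Phi^{-1}(\gamma([h]))$ is concave. By \eqref{partial}, its gradient at $h^{ij}$ is $c_{ij}\mu_j$, where $c_{ij}=v_{ij}/(v_iI(v_{ij}))$. With $t_j=\int(h^{1j}-h^{2j})\,d\mu_j$, this gives
$$c_{1j}t_j\le\Phi^{-1}(v_{1j})-\Phi^{-1}(v_{2j})\le c_{2j}t_j.$$
The middle term is positive for large $j$, so $t_j>0$ and $c_{1j}\le c_{2j}$. In the limit, $I(v_2)\le I(v_1)$. This is impossible, because $I$ is strictly decreasing on $[1/2,1]$.

If $\mu$ is a multiple of $\delta_{e_1}$, every solution is a halfspace by Theorem \ref{main}. This forces $|\mu|\le1/\sqrt{2\pi}$, so the bound is optimal.

(2) For $b>0$ we take $K_b\in\mathcal C^n$. It is $o$-symmetric by uniqueness. It contains no line, since its normals span $\R^n$. So it is a convex body, and $b\mapsto K_b$ is continuous in the Hausdorff metric.

As $b\to0$, we have $\gamma^n(K_b)\to1$, so $K_b$ eventually contains any given ball. Lemma \ref{mink} with $M=b^{-1}B$ gives
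$$b\int h_{K_b}\,d\mu\le|\mu|-\log\gamma^n(b^{-1}B).$$
Hence $\int h_{K_b}\,d\mu\to0$ as $b\to\infty$. Since $h_{K_b}(u)\ge|\langle x,u\rangle|$ for $x\in K_b$, it follows that $K_b\to\{o\}$. Put $D=\sqrt{n-1}\,B$, so that $P(D)=\kappa_n$. Choose $b_1<b_2$ with $K_{b_1}\supset2D$ and $K_{b_2}\subset\frac12D$.

Let $M$ be a smooth $o$-symmetric convex body of positive curvature. Its mean curvature flow $M_t$ shrinks to a round point at a finite time $\tau(M)$ \cite{GH,Hui84}. By symmetry, this point is $o$. The function $\tau$ is monotone under inclusion and homogeneous of degree $2$. It is therefore continuous on such bodies in the Hausdorff metric, and $\tau(D)=1/2$.

If $\tau(M)=1/2$, the rescaled bodies $(1-2t)^{-1/2}M_t$ converge to $D$ as $t\to1/2$. By Huisken's monotonicity formula \cite{Hui90}, their Gaussian perimeter is nonincreasing in $t$. Thus
\begin{equation}\label{mcf}
\tau(M)=\tfrac12\quad\Longrightarrow\quad P(M)\ge\kappa_n.
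\end{equation}

By the regularization in \cite[Section 3.4]{SchB}, the family $(K_b)_{b_1\le b\le b_2}$ is a uniform limit of continuous families of smooth $o$-symmetric bodies of positive curvature. By the intermediate value theorem, every sufficiently close family has a member with $\tau=1/2$. Since $P$ is continuous on convex bodies, \eqref{mcf} gives $P(K_b)\ge\kappa_n\ge|\mu|$ for some $b\in[b_1,b_2]$. Hence $P(K_{b'})=|\mu|$ for some $b'\in(0,b]$.

If $\mu$ is rotation invariant, every solution is a centered ball by Theorem \ref{main}. Since $\max_rP(rB)=\kappa_n$, the bound is optimal.
\end{proof}

\section{Support functions and the Gaussian cone measure}

Suppose that $K_j\to K$ in $\mathcal K^\infty$ and $u_j\to u$ in $S^\infty$. Then
\begin{equation}\label{lsc}
h_K(u)\le\liminf_jh_{K_j}(u_j).
\end{equation}
Indeed, if $h_{K_j}(u_j)\le c$ along a subsequence, then for each $\epsilon>0$,
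$$\gamma\big(K\cap\{\langle x,u\rangle>c+\epsilon\}\big)\le\gamma(K\setminus K_j)+\gamma\big(\langle x,u-u_j\rangle>\epsilon\big)\to0.$$
In particular, $h_K$ is lower semicontinuous. So is $J_\mu$, by Fatou's lemma.

The \emph{Gaussian width} $w(T)$ of a nonempty set $T\subset S^\infty$ is the supremum of $\int\max_{u\in T'}\langle x,u\rangle\,d\gamma(x)$ over the finite subsets $T'$ of $T$. We use the majorizing measure theorem of Fernique \cite{Fer} and Talagrand \cite{Tal} in the following form.

\begin{lemma}\label{mm}
We have $w(T)<\infty$ if and only if there is a Borel probability measure $\pi$ on $S^\infty$ with $\sup_{u\in T}J_\pi(u)<\infty$.
\end{lemma}

It is not necessary that $\pi$ be concentrated on $T$. Moving its mass to the nearest point of a finite set $T'$ at most doubles $J_\pi$ on $T'$. We will also use that $\max_{u\in T'}\langle x,u\rangle$ has variance at most $1$, by the Gaussian Poincar\'e inequality.

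\begin{proof}[Proof of Theorem \ref{supp}]
Fix $k\in\mathbb N$ such that $T=\{h_K\le k\}$ is nonempty. For finite $T'\subset T$, we have $\max_{u\in T'}\langle x,u\rangle\le k$ almost everywhere on $K$. Chebyshev's inequality gives $w(T)\le k+\gamma(K)^{-1/2}$. Let $\pi$ be as in Lemma \ref{mm}.

If $u\in B(v,r)$, then $B(v,r)\subset B(u,2r)$. Hence
$$\int\frac{\pi(B(u,r))}{\mu(B(u,2r))}\,d\mu(u)=\int\!\!\int_{B(v,r)}\frac{d\mu(u)}{\mu(B(u,2r))}\,d\pi(v)\le1.$$
Multiply by $r$ and sum over $r=1,\frac12,\frac14,\dots$. It follows that for $\mu$-almost every $u$ there is $c(u)>0$ with
$$\mu(B(u,2r))\ge c(u)\,r\,\pi(B(u,r))$$
for all these $r$. Since $\int_0^1\sqrt{\log(1/r)}\,dr<\infty$, we conclude that $J_\mu<\infty$ almost everywhere on $T$. This proves one implication.

For the other, fix $k$ such that $T=\{J_\mu\le k\}$ is nonempty. Then $w(T)<\infty$ by Lemma \ref{mm}. Choose Borel maps $q_j:S^\infty\to\bigcup_nS^{n-1}$, each with finitely many values, such that
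$$q_j(u)\to u\ \text{ for all }u,\qquad w(q_j(T))\le w(T)+1.$$
To construct them, send $u\in T$ to the nearest of the first $j$ points of a dense sequence in $T$. Do the same in $S^\infty\setminus T$, and then perturb the finitely many values slightly.

Let $K_j$ be the polyhedron given by Lemma \ref{poly} for the image of $\mu$ under $q_j$. Then $K_j\to K$ by \eqref{stabinf}. The function $Z_j(x)=\max_{v\in q_j(T)}\langle x,v\rangle$ has nonnegative mean, so
$$\int Z_j^2\,d\gamma\le(w(T)+1)^2+1.$$

Following Nazarov \cite{Naz}, we consider the prisms swept out by the outer normal rays from the relative interiors of the facets of $K_j$. They are pairwise disjoint. If a facet has normal $v\in q_j(T)$ and $h=h_{K_j}(v)\ge0$, then $Z_j\ge h$ on its prism. This prism has Gaussian volume
$$\frac{1-\Phi(h)}{\varphi(h)}\,S_\gamma(K_j,\{v\})\ge\frac{S_\gamma(K_j,\{v\})}{1+h}.$$
Since $h^2/(1+h)\ge(h-1)_+$, we obtain
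$$\gamma(K_j)\int_T\big(h_{K_j}(q_j(u))-1\big)_+\,d\mu(u)\le(w(T)+1)^2+1.$$
By \eqref{lsc} and Fatou's lemma, $h_K<\infty$ almost everywhere on $T$.
\end{proof}

The function $h_K$ is bounded below, because $\Phi(h_K)\ge\gamma(K)$. So Theorem \ref{supp} determines when the Gaussian cone measure $|h_K|\,dS_\gamma(K,\cdot)$, considered for pseudo-cones in \cite{SHX}, makes sense in Wiener space. For $\mu=\mu_K\ne0$, it is $\sigma$-finite exactly when $J_\mu<\infty$ $\mu$-almost everywhere.

\begin{remark}\label{ex}
This condition can fail even for compactly supported measures. Let $c=\sqrt6/\pi$, and let $\mu$ be the law of the unit vector $(\pm c/k)_{k\ge1}$ with independent symmetric signs. Take $u$ in its support and $n=\lfloor c^2/r^2\rfloor$. A point of the support that lies in $B(u,r)$ differs from $u$ in at most $n/4$ of the first $n$ signs. By Hoeffding's inequality, $\mu(B(u,r))\le e^{-n/8}$, so $J_\mu(u)=\infty$.

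The convex set with $\mu_K=\mu$ therefore has $h_K=+\infty$ at $\mu$-almost every point. It nevertheless exists, is unique, and depends H\"older continuously on $\mu$, by Theorem \ref{main}.
\end{remark}

\end{document}
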